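\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A node theorem for Lyapunov exponents\\ and the existence of the entropy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the two node-counting conjectures of Politi, Torcini and Lepri for coupled map lattices with ergodic positive multipliers and coupling $\varepsilon\le1/2$, a range that cannot be enlarged. For a time-periodic pattern, the density of nodes along every spatial Lyapunov direction equals an integrated density of temporal exponents. The identity extends to aperiodic patterns. The original conjecture holds on open chains, but can fail on rings. We also prove the existence of the chronotopic entropy potential for multipliers of arbitrary sign. In the positive case the potential is continuously differentiable, and the limits of large size and long time commute.
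\end{abstract}

\section{INTRODUCTION}

The chronotopic approach \cite{lpt} describes the stability of a 1d extended system through perturbations that grow like $\exp(\lambda n+\mu i)$ in time $n$ and space $i$. Fixing $\mu$ and iterating in time gives a temporal Lyapunov spectrum, with integrated density $n_\lambda(\lambda,\mu)$. Fixing $\lambda$ and iterating in space gives a spatial one, $n_\mu(\lambda,\mu)$. The central hypothesis is that both are derivatives of a single \emph{entropy potential} $\Phi$. Politi, Torcini and Lepri \cite{ptl} sought its origin in a node theorem. For coupled map lattices (CMLs) with positive multipliers they formulated, and tested numerically, two conjectures.
\begin{itemize}
\item[(I)] For an orbit of period $T$, the density of nodes along the $T$-th most expanding direction of the $2T\times2T$ transfer matrices gives the integrated density of the ordinary ($\mu=0$) Lyapunov spectrum.
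\item[(II)] For large $T$, the direction whose rank is set by $n_\mu(\lambda,\mu)$ gives in the same way the temporal integrated density at $(\lambda,\mu)$.
\end{itemize}
To our knowledge neither has been proved, and later work still treats the existence of $\Phi$ as a conjecture \cite{conv}.

Here we show that $\Phi$ exists for stationary patterns of any sign (Theorem 1). For positive multipliers and $\varepsilon\le1/2$, the spectra of finite rings converge to its derivatives, which are continuous (Theorem 2). We then obtain an exact node formula for all $2T$ directions at every finite $T$ (Theorem 3). It proves (I) for open chains and for statistically reflection-symmetric rings, and it yields a counterexample for general rings. Finally, we prove (II) at every point $(\lambda,\mu)$ (Theorem 4).

Several earlier ideas enter. Node counting for totally nonnegative matrices is due to Gantmacher and Krein \cite{gk}; a time-dependent version orders the temporal Lyapunov vectors of parabolic equations on a bounded interval \cite{clm}. The conjectures concern different objects, the covariant vectors \cite{clv} of the \emph{spatial} evolution, which obey no boundary condition. Relations between determinants and Lyapunov exponents appear in \cite{molinari,deninger}. Theorem 1 is close to results on Fuglede--Kadison determinants \cite{hs,lt,bhl}, but our proof is elementary. The link between Lyapunov spectra and non-crossing directed polymers was recently used numerically in \cite{msk}. Our gluing of paths is modelled on the variational principle for random surfaces \cite{ckp}. For patterns periodic in both space and time, $\Phi$ turns out to be the dimer free energy of \cite{kos}, and we use that theory to control disordered patterns.

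In section 2 we construct the potential. Section 3 deals with the thermodynamic limit. Nodes are counted for periodic orbits in section 4 and for general patterns in section 5. The last section discusses the limitations.

\section{THE ENTROPY POTENTIAL}

The tangent dynamics of a CML with coupling $0<\varepsilon\le1$ is
\begin{equation}
u_{n+1}^i=m_n^i\,(b\,u_n^{i-1}+a\,u_n^i+b\,u_n^{i+1}),\qquad a=1-\varepsilon,\quad b=\varepsilon/2 .
\label{cml}
\end{equation}
The \emph{pattern} $(m_n^i)$ has a law $P$ invariant under the shifts of $\Z^2$, with
\[
|m|\le M,\qquad \E\,\bigl|\log|m|\bigr|<\infty .
\]
No independence is assumed. Periodic orbits with a random origin are included, and so is the uniform distribution on $(0,5)$ used in \cite{ptl}. Ergodicity refers to the whole group $\Z^2$. Constants $C$ do not depend on the size of the system. Setting $u_n^i=e^{\lambda n+\mu i}w_n^i$ gives
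\begin{equation}
e^\lambda w_{n+1}^i-m_n^i\,(be^{-\mu}w_n^{i-1}+a\,w_n^i+be^{\mu}w_n^{i+1})=0 .
\label{w}
\end{equation}

For an interval $I$ of sites, let $W^t(I,N)$ be the matrix carrying $w_0$ to $w_N$ when (\ref{w}) is imposed for $i\in I$. For an interval $I$ of times, let $W^s(I,N)$ carry $(w^0,e^{-\mu}w^{-1})$ to $(w^N,e^{-\mu}w^{N-1})$ when (\ref{w}) is imposed for $n\in I$. Unless stated otherwise, $I$ is \emph{open}: $w=0$ outside it. Periodic conditions on $w$ define the \emph{ring}. Note that $W^t\propto e^{-\lambda N}$ and $W^s\propto e^{-\mu N}$.

For a matrix $A$ with singular values $\sigma_1\ge\sigma_2\ge\dots$, put
\[
G(A)=\sum_j\log(1+\sigma_j).
\]
The inequalities of Horn and Rotfel'd \cite{bhatia} give
\begin{equation}
G(AB)\le G(A)+G(B),\qquad G(A+B)\le G(A)+G(B).
\label{sub}
\end{equation}
In particular $G(A)\le\sum_{x,y}\log(1+|A_{xy}|)$. Since $\sigma_1\cdots\sigma_k$ is the norm of the matrix of minors of order $k$, for $A$ of size $D\times D$ we also have
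\begin{equation}
0\le G(A)-\log\max|\text{minor of }A|\le D\log4 ,
\label{minor}
\end{equation}
the empty minor being 1.

Let $W$ be either propagator. Cutting $I$ in two, or closing it into a ring, alters only $O(N^2)$ entries near the cut. By (\ref{sub}), $G(W)$ changes by at most a local random variable with finite mean $c_N$. For $W^t$ the change of the matrix has rank $O(N)$ and norm $e^{O(N)}$, so one can take $c_N=CN^2$. Thus $\E G$ is almost additive in $|I|$ and subadditive in $N$, and
\begin{equation}
g=\lim_{N\to\infty}\lim_{|I|\to\infty}\frac{\E G(W(I,N))}{|I|N}
=\inf_{I,N}\frac{\E G(W(I,N))+c_N}{|I|N}
\label{g}
\end{equation}
exists. This defines $g^t(\lambda,\mu)$ and $g^s(\lambda,\mu)$.

Up to $O(|I|/N)$, $G(W^t)/N$ equals $\sum_j(\lambda_j-\lambda)^+$, where the $\lambda_j$ are the finite-time exponents at the given $\mu$. The same holds in space. Convergent convex functions have convergent derivatives wherever the limit is differentiable. Hence
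\begin{equation}
\rho=-\partial_\lambda g^t\in[0,1],\qquad \kappa=-\partial_\mu g^s\in[0,2]
\end{equation}
are the number of temporal exponents larger than $\lambda$ per site, and the number of spatial exponents larger than $\mu$ per time step. At jumps we take right derivatives. The integrated densities are $n_\lambda=1-\rho$ and $n_\mu=1-\kappa$. Here the size diverges first, as in \cite{sinai}; the opposite order is treated in section 3.

\begin{theorem}
For every stationary pattern as above,
\begin{equation}
\Phi(\lambda,\mu):=\lambda+g^t(\lambda,\mu)=\mu+\E\log|bm|+g^s(\lambda,\mu).
\label{phi}
\end{equation}
The function $\Phi$ is convex on $\R^2$, with $\partial_\lambda\Phi=n_\lambda$ and $\partial_\mu\Phi=n_\mu$. Moreover
\begin{equation}
\Phi\ge\max\{\lambda,\ |\mu|+\E\log|bm|\},\qquad |\kappa-1|\le\rho\le1,
\label{bounds}
\end{equation}
the latter at all points of differentiability.
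\end{theorem}

\begin{proof}
For a rectangle $R\subset\Z^2$, let $K_R$ be the matrix whose rows are the equations (\ref{w}) with $(i,n)\in R$, keeping every unknown that occurs in them. Put $\Psi_R=\frac12\log\det K_RK_R^{\top}$. By Fischer's inequality, $\E\Psi_R$ is subadditive in each side of $R$. Both iterated limits of $\E\Psi_R/|R|$ therefore equal its infimum. We evaluate this number in two ways.

Solve the equations either forward in time, for $w_{n+1}^i$, or forward in space, for $w_n^{i+1}$. Let $N$ be the number of steps and $I$ the transverse side of $R$. Then $K_R=(K_1,K_2)$, where $K_1$ is triangular, with diagonal $e^\lambda$ in the first case and $-be^\mu m_n^i$ in the second. With $X=K_1^{-1}K_2$,
\begin{equation}
\Psi_R=\log|\det K_1|+\tfrac12\log\det(1+X^{\top}X).
\label{gram}
\end{equation}
The columns of $X$ are, up to sign, the responses to the initial data and to $O(N)$ lateral data. The lateral columns have $O(N^3)$ nonzero entries, so by (\ref{sub}) they are negligible when $|I|\to\infty$. Let $V$ be the matrix obtained by stacking $W_k=W(I,k)$, $0\le k\le N$, and let $\psi(V)=\frac12\log\det V^{\top}V$. Without the lateral columns, the last term in (\ref{gram}) is $\psi(V)+O(|I|)$. To prove (\ref{phi}), it suffices to show that $\E\psi(V)/(|I|N)\to g$ as $|I|\to\infty$ and then $N\to\infty$.

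The lower bound follows from $V^{\top}V\ge1+W_N^{\top}W_N$. For the upper bound take $N=pN_0$. Let $A_1,\dots,A_p$ be the successive $N_0$-step propagators, and let $V'$ be the stack of $W_0,W_{N_0},\dots,W_N$. Identity (\ref{gram}) and Fischer's inequality, applied to the equations $x_j-A_jx_{j-1}=0$, give
\[
\psi(V')\le\sum_j\tfrac12\log\det(1+A_jA_j^{\top})\le\sum_jG(A_j).
\]
Now $V=BV'$, where $B$ is block diagonal and consists of propagators over fewer than $N_0$ steps. As $V'$ has at most $2|I|$ columns, for every $s>0$
\[
\psi(V)\le\psi(V')+2|I|s+G(e^{-s}B).
\]
The entrywise bound and dominated convergence give $\E G(e^{-s}B)\le|I|N\omega(s)$, where $\omega(s)\to0$ as $s\to\infty$ at fixed $N_0$. Letting $|I|$, $p$, $s$ and $N_0$ diverge in this order proves (\ref{phi}).

The first bound in (\ref{bounds}) follows from $\Psi_R\ge\log|\det K_1|$, used also for the backward spatial direction. A nonzero minor of $W^t$ of order $k$ depends on $(\lambda,\mu)$ only through the factor
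\begin{equation}
\exp(-\lambda kN-\mu\Delta),\qquad|\Delta|\le kN,
\label{tilt}
\end{equation}
where $\Delta$ is the sum of its row indices minus the sum of its column indices. By (\ref{minor}), $g^t$ is therefore convex, 1-Lipschitz in each variable, and satisfies $g^t(\lambda+s,\mu\pm s)\le g^t(\lambda,\mu)$ for $s>0$. This gives the remaining claims.
\end{proof}

At $\lambda=\mu=0$, Eq.~(\ref{phi}) says that the densities of the sums of positive exponents along time and along space differ exactly by $\E\log|bm|$. We shall also need a finite-size estimate.

\begin{lemma}\label{upper}
Let $P$ be ergodic. For either propagator, open or on a ring, $\E[G(W)/(|I|N)-g]^+\to0$ as $|I|,N\to\infty$ in any manner. If also $|I|/N\to\infty$, then $G(W^t)/(|I|N)\to g^t$ in mean.
\end{lemma}

\begin{proof}
Cut the rectangle along a grid of fixed mesh $L_0\times N_0$. By (\ref{sub}), $G(W)$ is at most the sum of the contributions of the blocks and of the cuts. Incomplete blocks contribute $O(|I|+N)$ in mean. Average over the $L_0N_0$ positions of the grid and apply the mean ergodic theorem. The bound, divided by $|I|N$, converges in mean to the last quotient in (\ref{g}) for the block $L_0\times N_0$, which can be taken arbitrarily close to $g$. The second claim follows because $\E G(W^t)\ge|I|Ng^t-CN^2$.
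\end{proof}

\section{ANALOGY WITH NON-INTERSECTING PATHS}

In sections 3--5 we assume $m>0$ and $\varepsilon\le1/2$. Then there are $c,q>0$ with $cq=b$ and $c(1+q^2)=a$, and (\ref{cml}) splits into two half-steps,
\begin{equation}
\tilde u_n^i=u_n^i+q\,u_n^{i-1},\qquad u_{n+1}^i=c\,m_n^i\,(\tilde u_n^i+q\,\tilde u_n^{i+1}).
\label{half}
\end{equation}
Place $\tilde u_n^i$ at $(i-\frac12,n+\frac12)$. Each value is a positive combination of two \emph{parents} in the preceding row. By the Lindstr\"om--Gessel--Viennot formula \cite{lgv}, a minor of the open $W^t$ is the total weight of the families of non-intersecting paths, with steps $\pm\frac12$, joining its column set to its row set. In particular $W^t$ is totally nonnegative: none of its minors is negative.

The spatial evolution has a similar form. In the variables $y^i_{2n}=(-1)^{i+n}e^{-\lambda n}u_n^i$ and $y^i_{2n+1}=(-1)^{i+n}e^{-\lambda n}\tilde u_n^i$, it reads
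\begin{equation}
y^{i+1}_{2n+1}=q^{-1}y^i_{2n+1}+\frac{e^\lambda}{bm_n^i}\,y^i_{2n+2},\qquad
y^{i+1}_{2n}=q\,y^i_{2n}+y^{i+1}_{2n+1}.
\label{space}
\end{equation}
On a time ring of length $T$ one has $y_{x+2T}=(-1)^Ty_x$.

On either kind of ring, one step is thus a product of two cyclic bidiagonal matrices, which are nonnegative except possibly in the corner. A term of a minor of order $k$ that uses the corner carries the permutation sign $(-1)^{k-1}$. We obtain a \emph{parity rule}: all terms of all minors of order $k$ are nonnegative if $k$ is odd for the temporal evolution, and if $k\equiv T+1\pmod2$ for (\ref{space}).

\begin{theorem}
Let $P$ be ergodic.

{\rm(a)} Let stationary laws $P_k$, with $0<m\le M$ and $\log m$ uniformly integrable, converge weakly to $P$. Then their potentials converge to $\Phi$, and the potentials of their ergodic components converge to $\Phi$ in probability.

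{\rm(b)} $\Phi$ is continuously differentiable, and $|\nabla\Phi(S)|\le|S|/\pi^2$ for every Borel set $S\subset\R^2$, where $|\cdot|$ denotes area.

{\rm(c)} On a ring of $L$ sites, the number of Lyapunov exponents larger than $\lambda$, divided by $L$, converges in probability to $\rho(\lambda,\mu)$ as $L\to\infty$. On a time ring of length $T$, the number of spatial exponents larger than $\mu$, divided by $T$, converges in probability to $\kappa(\lambda,\mu)$.

{\rm(d)} On open chains, the fraction of Lyapunov exponents larger than $\lambda$ converges in probability to $\rho(\lambda,\mu_*)$, where $\mu_*$ is any solution of $\kappa(\lambda,\mu_*)=1$.
\end{theorem}

The main step is to realize $g^t$ with path families that fit together like tiles.

\begin{lemma}\label{tile}
Let $P$ be ergodic, and let $g^t$ be differentiable at $(\lambda,\mu)$ with $\rho>0$. For every $\eta>0$ there are integers $A,B>0$ and $d$, a finite set $\xi\subset\Z$, and a class of non-intersecting families going from $\xi$ to $\xi+d$ in time $B$, with the following properties. No family of the class meets the translate of any family of the class by a nonzero multiple of $(A,0)$. The total weight $e^H$ of the class satisfies $\E H\ge(g^t-\eta)AB$. If $\kappa=1$, then $d=0$.
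\end{lemma}

\begin{proof}
Put $\varphi=\kappa-1=-\partial_\mu g^t$ and $v=\varphi/\rho$, so that $|v|\le1$. Take a large integer $\tau$, and set $\ell=\tau^2$, $N=\tau^3$, $L=\tau^4$. Choose the largest minor of $W^t([0,L),N)$. Expand it by the Cauchy--Binet formula at the times that are multiples of $\tau$, and keep the largest term $Z$. This fixes the positions of the paths at those times. There are at most $2^{LN/\tau}$ terms, so (\ref{minor}) and (\ref{g}) give
\begin{equation}
\E\log Z\ge LN(g^t-o(1)).
\label{Z}
\end{equation}

\emph{Step 1: density and current are nearly uniform.} Divide the rectangle into cells of size $\ell\times\tau$. Suppose that $k$ paths start on the base of a cell and have total displacement $\Delta$ during its time layer. Let $Z_c$ be the weight of this group of paths on its own. Dropping the constraints between groups gives $Z\le\prod Z_c$.

Each $Z_c$ is at most a minor of the propagator on the cell widened by $\tau$ on both sides. Use (\ref{tilt}) to evaluate this minor at $(\lambda\pm s,\mu\pm s)$, with the signs opposite to those of $k/\ell-\rho$ and $\Delta/(\ell\tau)-\varphi$. This yields
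\[
\frac{\log Z_c}{\ell\tau}\le g^t-s\,D_c+o(s)+e_c,\qquad
D_c=\Bigl|\frac k\ell-\rho\Bigr|+\Bigl|\frac\Delta{\ell\tau}-\varphi\Bigr| ,
\]
where $e_c\ge0$ and, by Lemma \ref{upper}, $\E e_c\to0$ at fixed $s$. Compare with (\ref{Z}), and let $\tau\to\infty$ and then $s\to0$. The expected average of $D_c$ over the cells tends to zero.

\emph{Step 2: most paths are nearly straight.} Divide $[0,L)$ into windows of length $N$. Call a window $[x_0,x_0+N)$ good if it is farther than $3N$ from the ends and the average of $D_c$ over the cells within distance $3N$ is at most $\theta_\tau$. If $\theta_\tau\to0$ slowly enough, the expected fraction of bad windows tends to zero.

For a family contributing to $Z$, let $h(x,t)$ be the number of paths to the left of $x$ at time $t$. It satisfies $|h(x,t)-h(x',t')|\le|x-x'|+|t-t'|+1$. It increases by $k$ along the base of a cell, and its average over the sites of the cell decreases by $(\Delta+O(\tau^2))/\ell$ during the layer. By the Arzel\`a--Ascoli theorem, the functions $[h(x_0+Nx,Nt)-h(x_0,0)]/N$ have uniform limit points on $|x|\le3$, $0\le t\le1$. Along good windows, each limit has distributional gradient $(\rho,-\varphi)$, and so equals $\rho x-\varphi t$. Hence $(\rho+o(1))N$ paths start in a good window, and the $j$-th of them stays within $o(N)$ of the line $x_0+j/\rho+vt$. The errors are uniform over good windows and contributing families.

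\emph{Step 3: the tile.} Fix $0<\delta<\rho$. Let $r=\lceil\delta N\rceil$, $d=\lfloor vN\rfloor$, and $\xi_j=\lfloor j/\rho\rfloor$ for $1\le j\le(\rho-\delta)N$. The class consists of all families going from $\xi$ at time $-r$ to $\xi+d$ at time $N+r$ inside the strip $-3r\le x-vt\le N+3r$. Take $A=N+6r+1$ and $B=N+2r$. We attach a translate of the class to each window.

In a good window, keep the first $\lfloor(\rho-\delta)N\rfloor$ paths, and measure positions from $x_0$. Their starting points $x_j$ are within $o(N)$ of $\xi_j$. They can be reached from $\xi$ in time $r$ along
\[
\text{median}\{\xi_j-t,\ x_j+t-\lfloor t\rfloor,\ \xi_j+t\},\qquad t=0,\tfrac12,\dots,r .
\]
These are lattice paths, and they do not intersect, because each of the three arguments has these properties. The endpoints are joined to $\xi+d$ in the same way. The extended families belong to the class. The extensions lower the logarithm of the weight by at most $C\sum(1+|\log m|)$, summed over $O(\delta N^2)$ fixed sites.

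In a bad window, a single family of parallel paths gives $H\ge-C\sum(1+|\log m|)$, summed over $O(N^2)$ sites. As $\log m$ is integrable, the bad windows together cost $o(LN)$ in expectation. Finally, each path that was not kept contributes at most a factor $e^{CN}$ to $Z$, and the expected number of such paths is at most $(\delta+o(1))L$. Summing over the windows and using (\ref{Z}) and stationarity, we find $\E H\ge N^2(g^t-C\delta-o(1))$. Choose $\delta$ small and then $\tau$ large.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(a) By (\ref{g}), $g^t$ is an infimum of weakly continuous functions of the law, so $\limsup g^t_{P_k}\le g^t_P$. The functions $g^t$ are uniformly Lipschitz, so it is enough to prove the opposite inequality where $g^t_P$ is differentiable. If $\rho=0$ there, then $g^t_P=0$, since $g^t_P$ is convex and vanishes for large $\lambda$, and there is nothing to prove.

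Otherwise, translate the tile of Lemma \ref{tile} by the lattice generated by $(A,0)$ and $(d,B)$. Families chosen in different tiles concatenate without intersections, and bound a minor of $W^t$ from below. Hence $g^t_{P'}\ge\E_{P'}H/(AB)$ for \emph{every} stationary positive law $P'$. The function $H$ depends continuously on finitely many positive multipliers, and $|H|\le C\sum(1+|\log m|)$. Thus $\E_{P_k}H\to\E_PH$, and the first claim follows.

The potential is affine in the law. Condition $P_k$ on any invariant events with probabilities bounded away from zero. Each weak limit of the conditioned laws is stationary and absolutely continuous with respect to $P$, and so equals $P$. The first claim therefore applies to them. Taking the events on which the potential of the component exceeds $\Phi+\eta$, or is below $\Phi-\eta$, proves the second claim.

We shall apply (a) to \emph{periodizations} of $P$: a long stripe or a large box of the pattern is repeated periodically, and the origin is chosen uniformly. These laws converge weakly to $P$ and have the same one-site distribution.

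(b) First let the pattern have periods $L$ and $T$. Let $U(z)$ be the $T$-step propagator of (\ref{cml}) on sequences with $u^{i+L}=zu^i$. Bloch decomposition and Jensen's formula give $\Phi(\lambda,\mu)=\mathcal R(T\lambda,L\mu)/(LT)$, where $\mathcal R(x,y)$ is the average of $\log|\det(\zeta-U(z))|$ over $|\zeta|=e^x$, $|z|=e^y$. This is the Ronkin function of the determinant.

The equations and the unknowns of (\ref{half}) form a honeycomb graph, and the product of the signs of the coefficients around each hexagon is $+1$. So the determinant is, up to a monomial factor, the characteristic polynomial of a periodic dimer model with positive weights. Its zero set is a Harnack curve \cite{kos}. For such a curve, the Monge--Amp\`ere measure $S\mapsto|\partial\mathcal R(S)|$, with $\partial$ the subdifferential, is $\pi^{-2}$ times area on the amoeba of the curve and zero elsewhere \cite{mr}. Rescaling gives
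\begin{equation}
|\partial\Phi(S)|\le|S|/\pi^2 ,
\label{MA}
\end{equation}
whatever the periods. By (a), every ergodic potential is a limit of doubly periodic ones. Monge--Amp\`ere measures of convergent convex functions converge weakly \cite{figalli}, so (\ref{MA}) holds in general.

Differentiability follows by a version of Aleksandrov's two-dimensional argument \cite{figalli}. By (\ref{bounds}), the domain of the Legendre transform $F$ of $\Phi$ contains a triangle. In the interior of that domain, $|\partial F(S)|\ge\pi^2|S|$, because $S\subset\partial\Phi(\partial F(S))$. Suppose that the subdifferential of $\Phi$ at some point contains a segment. Subtract an affine function from $F$, and choose area-preserving affine coordinates so that $F\ge0$, $F$ is finite on $[-\alpha,\alpha]\times[0,\alpha]$, and $F(x,0)=0$ for $|x|\le\alpha$. Then $F\le Cy$ on this rectangle.

As $s\downarrow0$, the functions $F_s(x,y)=F(x,sy)/s$ decrease to a function $yf(x)$ on $(-\alpha,\alpha)\times(0,\infty)$. A convex function has the same asymptotic slope along parallel rays, so $f$ is constant and the limit has zero Monge--Amp\`ere measure. But the rescaling preserves the inequality $|\partial F_s(S)|\ge\pi^2|S|$, a contradiction. Thus $\Phi$ is differentiable everywhere and, being convex, is $C^1$.

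(c) For either ring, let $\Gamma=\lim_N G(W)/(|I|N)$. This is the sum of the positive Lyapunov exponents of $W$, divided by $|I|$. By Lemma \ref{upper}, $\E[\Gamma-g]^+\to0$.

Let $g_I$ be the value of $g$ for the periodization with period $|I|$. A ring made of $p$ periods is the orthogonal sum of $p$ copies of the original ring, each with a phase inserted in the corner. By the parity rule, the phase cannot increase the modulus of a minor whose order has the good parity. For the other parity use $\sigma_1\cdots\sigma_k\le\sigma_1(\sigma_1\cdots\sigma_{k-1})$. The extra factor $\sigma_1$ costs, in mean and per step, at most $C+\E\max_I|\log m|=o(|I|)$. Using (\ref{minor}), and letting $p$ and then $N$ diverge, we get $g_I\le\E\Gamma+o(1)$. By (a) and (\ref{phi}), $g_I\to g$. Hence $\Gamma\to g$ in mean, and by convexity and (b) the derivatives converge too.

(d) By (\ref{bounds}) and (b), $\Phi(\lambda,\cdot)$ has a minimum, and its minimizers are the solutions $\mu_*$. Define $\Gamma$ as in (c). On an open chain it does not depend on $\mu$, which is removed by a diagonal conjugation. Lemma \ref{upper} gives $\E[\Gamma(\lambda')-g^t(\lambda',\mu_*)]^+\to0$ for all $\lambda'$. At $(\lambda,\mu_*)$ the tiles have $d=0$ and can be stacked inside the chain, so $\liminf\E\Gamma(\lambda)\ge g^t(\lambda,\mu_*)$; for $\rho=0$ this is trivial. Thus the convex function $\Gamma$ lies asymptotically below the differentiable function $g^t(\cdot,\mu_*)$ and touches it at $\lambda$. Its one-sided derivatives there converge to $-\rho(\lambda,\mu_*)$.
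\end{proof}

A differentiable convex function has constant gradient along any segment on which it is affine. Part (b) therefore implies
\begin{equation}
\kappa(\lambda,\mu)=\kappa(\lambda,\mu')\quad\Longrightarrow\quad\rho(\lambda,\mu)=\rho(\lambda,\mu').
\label{flat}
\end{equation}

\section{NODE COUNTING FOR PERIODIC ORBITS}

Let $P$ be ergodic with $m_{n+T}^i=m_n^i$; the pattern may be disordered in space. Fix $\lambda$. A \emph{solution} will mean a nonzero real solution of (\ref{cml}) with $u_{n+T}=e^{\lambda T}u_n$. Solutions are generated by the $2T\times2T$ transfer matrices, whose exponents $\gamma_1\ge\dots\ge\gamma_{2T}$ are invariant under both shifts and hence non-random. The $j$-th most expanding direction of \cite{ptl} lies in the Oseledets space of $\gamma_j$.

Let $S^-(x)$ and $S^+(x)$ be the smallest and the largest number of sign changes of a vector $x$ when its zeros are given arbitrary signs. A solution has \emph{density of nodes} $\nu$ if both $S^\pm(u_n^1,\dots,u_n^L)/L$ tend to $\nu$, for each $n$.

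\begin{theorem}
Almost surely, every solution with growth rate $\gamma_j$ as $i\to+\infty$ has density of nodes
\begin{equation}
\nu_j=\rho(\lambda,\gamma_j)=1-n_\lambda(\lambda,\gamma_j).
\label{nodes}
\end{equation}
Moreover, if $r$ is the one of the numbers $j-1$ and $j$ that has the parity of $T$, then
\begin{equation}
\kappa(\lambda,\gamma_j)=r/T .
\label{quant}
\end{equation}
\end{theorem}

Nodes thus count exponents from the top of the spectrum, as they do for frozen patterns, and we read the conjectures with this orientation. The proof needs two lemmas. The first turns sign changes into singular values; such comparisons are familiar from the theory of $n$-widths \cite{pinkus}. We write $J={\rm diag}(1,-1,1,\dots)$.

\begin{lemma}\label{alt}
Let $W$ be invertible and totally nonnegative. If $k$ entries of $Wx$, taken in order, alternate in sign and have modulus at least $\theta>0$, then $\sigma_k(W)\ge\theta/\|x\|_2$.
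\end{lemma}

\begin{proof}
Let $B$ consist of the corresponding rows of $W$. The matrix $BB^{\top}$ is positive definite and totally nonnegative, so $J(BB^{\top})^{-1}J$ has nonnegative entries. By the Perron--Frobenius theorem, the smallest eigenvalue of $BB^{\top}$ has a unit eigenvector $e$ with $Je\ge0$. Then $\theta\le\theta\|e\|_1\le|e\cdot Bx|\le\sigma_k(B)\|x\|_2\le\sigma_k(W)\|x\|_2$.
\end{proof}

The second lemma shows that ambiguous nodes are rare. Each row $u_n$ of a solution is an eigenvector of the $T$-step propagator. It thus satisfies a recurrence of order $2T$ with nonzero extreme coefficients, and cannot contain $2T$ consecutive zeros. By (\ref{half}), no row $\tilde u_n$ contains $2T+1$ consecutive zeros.

\begin{lemma}\label{zeros}
The restriction of $u_0$ to any interval satisfies $S^+-S^-\le C_T:=(2T+2)(2T+1)$.
\end{lemma}

\begin{proof}
Consider the trapezoid of all ancestors of the interval back to time $-T$. Call a maximal block of zeros in the interior of one of its rows \emph{irregular}, unless it is a single zero between opposite signs. The $s+1$ parents of an irregular block of length $s$ either all vanish, and then form a longer irregular block, or alternate strictly in sign. In the second case we say that the block is born. Blocks have length at most $2T$, so each irregular block at time 0 descends from a birth inside the trapezoid. Different blocks descend from different births.

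Inserting a row between the entries of its parent row adds no sign change. Deleting the parents afterwards removes at least one sign change for each birth. The number of births is therefore at most $S^-(\text{base})-S^-(\text{top})$. This is at most $2T$, since $u_{-T}$ is proportional to $u_0$ and the base is longer by $2T$ sites. Only irregular blocks and the two possible end blocks contribute to $S^+-S^-$, each by at most $2T+1$.
\end{proof}

\begin{proof}[Proof of (\ref{nodes})]
By stationarity we may take $n=0$. Write $\gamma=\gamma_j$, and measure a solution at site $i$ by $|u|_i=\max_{0\le k<2T}|u_0^{i+k}|$. These $2T$ values are related to the state of the transfer matrix by a stationary linear map. The map and its inverse have log-integrable norms, so growth rates are unchanged.

Fix $\eta>0$ and an integer $p\ge(C_T+1)/\eta$. The set of vectors of $\R^p$ with $S^+-S^-\le C_T$ is open. By Lemma \ref{zeros}, it contains the compact set of restrictions to $[i,i+p)$ of the solutions with $|u|_i=1$. Let $\delta_i>0$ be the sup-norm distance from this compact set to the complement of the open one. The sequence $\delta_i$ is stationary.

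Let $\Theta_\ell$ be the supremum of $\bigl|\log(|u|_i/|u|_0)-\gamma i\bigr|$ over $0\le i\le\ell$ and over the Oseledets space of $\gamma$. By Oseledets' theorem, $\Theta_\ell=o(\ell)$ almost surely. For $\ell$ a multiple of $p$, choose a multiple $N$ of $T$ such that $\ell/N\to\infty$, but so slowly that $(\Theta_\ell+\log\ell)/N\to0$ in probability.

Divide the half-line into windows $I=[i_0,i_0+\ell)$, and let $W=W^t(I,N)$ at the point $(\lambda,\gamma)$. Call $I$ good if:
\begin{itemize}
\item[(i)] $\Theta_\ell$, computed from $i_0$, is at most $\eta N-1$;
\item[(ii)] $\delta_i\ge e^{-\eta N}$ for all but a fraction $\eta$ of the consecutive blocks $[i,i+p)$ that make up $I$;
\item[(iii)] at most $(\rho(\lambda-5\eta,\gamma)+\eta)\ell$ singular values of $W$ are $\ge e^{-5\eta N}$, and at least $(\rho(\lambda+5\eta,\gamma)-\eta)\ell$ are $>e^{5\eta N}$.
\end{itemize}
The probability of being good tends to 1; for (iii) use Lemma \ref{upper} and convexity.

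A solution with growth rate $\gamma$ differs from its component in the Oseledets space by a relatively exponentially small term. On a good window far enough to the right, (i) then shows that $e^{-\gamma(i-i_0)}|u|_i/|u|_{i_0}$ lies between $e^{-\eta N}$ and $e^{\eta N}$. Put $x_i=e^{-\gamma(i-i_0)}u_0^i/|u|_{i_0}$ for $i\in I$. For large $\ell$ we have $\|x\|_2\le e^{2\eta N}-1$.

Let $\hat x$ be obtained from $x$ by setting to zero the entries of modulus below $e^{-3\eta N}$. On a block $[i,i+p)$ this corresponds to changing $u_0$ by at most $e^{|\gamma|p-2\eta N}|u|_i$, which is less than $\delta_i|u|_i$ on the blocks selected in (ii). Therefore
\begin{equation}
S^-(\hat x)\le S^-(x)\le S^+(x)\le S^+(\hat x)\le S^-(\hat x)+2\eta\ell .
\label{robust}
\end{equation}

The matrix $W$ is totally nonnegative. It is invertible, because the open coupling matrix is positive definite for $a\ge2b$. By periodicity, $Wx=x$ except on the first and last $N$ sites. Lemma \ref{alt} and (iii) give
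\begin{equation}
S^-(\hat x)-2N\le(\rho(\lambda-5\eta,\gamma)+\eta)\ell .
\label{one}
\end{equation}

For the opposite bound, multiply the first and last $N$ rows of $W$ by a positive number so small that the new matrix $W'$ satisfies $\|W'x\|_2\le e^{2\eta N}$. By Jacobi's formula for the minors of an inverse, $JW'^{-1}J$ is totally nonnegative. It maps $JW'x$ to $Jx$, which has $S^-(J\hat x)+1=\ell-S^+(\hat x)$ alternating entries of modulus at least $e^{-3\eta N}$. By Lemma \ref{alt}, at most $S^+(\hat x)$ singular values of $W'$ exceed $e^{5\eta N}$. Since $W-W'$ has rank at most $2N$,
\begin{equation}
S^+(\hat x)+2N\ge(\rho(\lambda+5\eta,\gamma)-\eta)\ell .
\label{two}
\end{equation}

By Birkhoff's theorem, the asymptotic fraction of bad windows exists. Its mean tends to zero, so it tends to zero almost surely along a subsequence of $\ell$. Summing (\ref{robust})--(\ref{two}) over the windows, we find that all limit points of $S^\pm/L$ lie between $\rho(\lambda+5\eta,\gamma)-3\eta$ and $\rho(\lambda-5\eta,\gamma)+3\eta$. As $\rho$ is continuous, letting $\eta\to0$ gives (\ref{nodes}).
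\end{proof}

\begin{proof}[Proof of (\ref{quant})]
We now count nodes along time. Let $0<k<2T$ and $k\equiv T+1\pmod2$. By the parity rule, the $k$-th exterior power of one step of (\ref{space}) is nonnegative. It has positive diagonal, and it connects each $k$-subset of the ring to those obtained by moving one element to a free neighbouring site in a fixed direction. Such moves connect all $k$-subsets, so the product of a fixed number of steps is strictly positive.

For stationary products of positive matrices with log-integrable entries, the top exponent is simple, and its right and left Oseledets vectors are positive \cite{agd}. Hence $\gamma_k>\gamma_{k+1}$. Let $E_k$ be the sum of the Oseledets spaces of $\gamma_1,\dots,\gamma_k$, and $F_k$ the sum of the others. Then both $E_k$ and $F_k^\perp$ have positive Pl\"ucker coordinates. By a theorem of Gantmacher and Krein \cite{gk,karp}, this implies $S^+\le k-1$ on $E_k\setminus\{0\}$ and $S^-\ge k$ on $F_k\setminus\{0\}$.

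Let $y\ne0$ belong to the Oseledets space of $\gamma_j$. Taking $k=r\pm1$ gives $r-1\le S^-(y)\le r$; when $k$ is out of range the corresponding bound is trivial. The extension $y_{x+2T}=(-1)^Ty_x$ has $S^-(y)$ or $S^-(y)+1$ sign changes per period, and this number has the parity of $T$. It is therefore exactly $r$.

Now regard the pattern as having period $pT$. The same solution has the same growth rate in both spatial directions, and has $pr$ sign changes per period. By what was just proved, $\gamma_j$ has rank $pr$ or $pr+1$ on the long ring. Letting $p\to\infty$ in Theorem 2(c) gives $\kappa(\lambda,\gamma_j+s)\le r/T\le\kappa(\lambda,\gamma_j-s)$ for all $s>0$. Continuity of $\kappa$ concludes the proof.
\end{proof}

For $j=T$, Eq.~(\ref{quant}) says that $\gamma_T$ is one of the values $\mu_*$ of Theorem 2(d). Together with (\ref{flat}), this gives the correct form of conjecture (I).

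\begin{corollary}
The density of nodes along the $T$-th direction equals the limiting fraction of Lyapunov exponents larger than $\lambda$ on open chains. It also equals the fraction $\rho(\lambda,0)$ on rings whenever $\kappa(\lambda,0)=1$. In particular, this is so for all $\lambda$ if $P$ is invariant under $i\to-i$, since $\Phi$ is then even in $\mu$.
\end{corollary}

On rings some such condition is needed. Take $s>1/b$ and the travelling pattern of period $T=3$ with $m_n^i=s^3$ if $i\equiv n+1\pmod3$, and $m_n^i=1$ otherwise. For $f_n(x)=w_n^{x+n}$, Eq.~(\ref{w}) becomes
\[
e^\lambda f_{n+1}(x)=m(x)\,[\,be^{-\mu}f_n(x)+af_n(x+1)+be^\mu f_n(x+2)\,],
\]
where $m(x)=s^3,1,1$ for $x\equiv0,1,2$. Choose $s^2<e^\lambda<bs^3$.

At $e^\mu=s$, the right-hand side maps the periodic vector $f=(1,s^{-1},s^{-2})$ to a vector bounded by $s^2f$. So $W^t$ decays exponentially, and $g^t=\rho=0$ at this point. Since $g^t\ge0$, we may take $\mu_*=\log s$, and $\nu_T=0$. At $\mu=0$, on the other hand, the paths that follow the large multipliers give $g^t\ge\frac13(\log(bs^3)-\lambda)>0$, and so $\rho(\lambda,0)>0$. Conjecture (I) therefore fails on rings for this pattern. For $\varepsilon=1/3$, the value used in \cite{ptl}, one can take $s=7$ and $e^\lambda=50$. The pattern drags perturbations sideways, which makes the spectrum depend on the boundary conditions, as in non-Hermitian localization \cite{hn}.

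\section{THE GENERAL CASE}

Let $P$ be ergodic, with no periodicity. As proposed in \cite{ptl}, we take the stripe $0\le n<T$, close it into a time ring, and iterate its transfer matrices at the chosen $\lambda$. Let $\nu_j^{(T)}$ be the density of nodes along the $j$-th most expanding direction. It exists almost surely, by Theorem 3 applied to the ergodic components of the periodized law. The following statement is conjecture (II).

\begin{theorem}
For every $(\lambda,\mu)\in\R^2$, if $T\to\infty$ and $j/T\to\kappa(\lambda,\mu)$, then $\nu_j^{(T)}\to\rho(\lambda,\mu)$ in probability. In particular, for a reflection-invariant law, $\nu_T^{(T)}\to\rho(\lambda,0)$.
\end{theorem}

\begin{proof}
Let $\Phi_T$, $\rho_T$ and $\kappa_T$ refer to the ergodic component of the periodized pattern. By Theorem 3,
\[
\nu_j^{(T)}=\rho_T(\lambda,\gamma_j),\qquad|\kappa_T(\lambda,\gamma_j)-j/T|\le1/T .
\]
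By Theorem 2(a), every subsequence of $T$ has a further subsequence along which $\Phi_T\to\Phi$ locally uniformly, almost surely. The functions are convex and $C^1$, so their gradients also converge locally uniformly.

Suppose first that $0<\kappa(\lambda,\mu)<2$. By (\ref{bounds}), $\kappa(\lambda,\cdot)$ decreases from 2 to 0, so $\gamma_j$ stays bounded. Each limit point $\mu'$ satisfies $\kappa(\lambda,\mu')=\kappa(\lambda,\mu)$, and (\ref{flat}) gives $\nu_j^{(T)}\to\rho(\lambda,\mu)$. If $\kappa(\lambda,\mu)$ is 0 or 2, the inequalities $|\kappa-1|\le\rho\le1$, applied to $\Phi$ and to $\Phi_T$, give $\rho(\lambda,\mu)=1$ and $\nu_j^{(T)}\to1$.
\end{proof}

\section{CONCLUSIONS AND PERSPECTIVES}

For positive multipliers and $\varepsilon\le1/2$, the picture suggested in \cite{lpt,ptl} is exact. The oscillations of a solution in space and in time give the two components of $\nabla\Phi$ at its growth rates. The reason is total nonnegativity, which holds along both axes and replaces the symmetry of the Schr\"odinger operator.

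The hypotheses of the node formula cannot simply be dropped. For any $\varepsilon>1/2$, take $m\equiv1$, $T=1$ and $e^\lambda=a+2b\cos k<2\varepsilon-1$, with $0<k<\pi$. The density of nodes is $k/\pi$. The exponents $\log|a+2b\cos k'|$, however, exceed $\lambda$ both for $k'<k$ and for $k'$ near $\pi$. So the threshold $\varepsilon=1/2$ is sharp. Positivity matters too: for $m\equiv-1$, $T=1$ and $\lambda>0$, the density of nodes is 1 although no exponent exceeds $\lambda$.

Theorem 1 needs neither restriction. In all cases, Eq.~(\ref{phi}) determines the temporal spectrum of the infinite lattice from the transfer matrices, through $n_\lambda=\partial_\lambda g^s$. For multipliers of both signs, or for $\varepsilon>1/2$, we have not proved that the limits of large size and long time commute. This question remains open, as does the extension to continuous space and time.

\end{document}
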